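\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[Undecidable orbits of rank two local systems]{Counter machines and mapping class group orbits of rank two local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of a surface of genus $g$ with $n$ punctures acts on the $\SL_2$-character variety and preserves its points over the ring of integers $\cO$ of an imaginary quadratic field. For every $g$ and all large $n$, we construct a representation into $\SL_2(\cO)$ for which membership in the orbit is undecidable. Moreover, we show that no algorithm decides whether a representation into $\SL_2(\cO)$ kills an essential simple loop. Both results come from a family of tuples in $\Z^2*\Z$ on which Hurwitz moves simulate a counter machine. As a corollary, Hurwitz equivalence is undecidable in the fundamental group of every cusped hyperbolic $3$-manifold and in the braid group $B_4$.
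\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}

Markoff \cite{Ma} described the integral solutions of his cubic equation by descent under a group of polynomial automorphisms. In modern terms, his surface is a moduli space of $\SL_2$-local systems on the punctured torus, and the automorphisms come from the mapping class group. Whang \cite{W1} extended this descent to surfaces of arbitrary type. He proved that the nondegenerate integral points with fixed boundary traces form finitely many orbits. Over the integers of an imaginary quadratic field, he proved the same for the points at which no essential simple loop has trace in $[-2,2]$. He also showed that one can decide whether an algebraic point has a finite orbit \cite{W2}.

These results leave open the basic decision problem of reduction theory: can one tell whether two given integral points lie in the same orbit? On a punctured sphere this is the \emph{Hurwitz problem} for tuples of $2\times2$ matrices, up to simultaneous conjugation.

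For larger target groups, negative results are known. Liberman and Teicher \cite{LT} encoded the word problem of a finitely presented group into the Hurwitz problem for $F_2\times F_2$, which is a subgroup of $\SL_4(\Z)$. They deduced undecidability for factorizations of the full twist in the braid groups $B_r$, $r\geq5$. Irmer \cite{Ir} showed that one cannot decide whether a general normal subgroup of a surface group contains a simple loop. Recently Kazachkov \cite{Ka} used counter machines to show that subgroup membership is undecidable in the right-angled Artin group of the pentagon, with applications to mapping class groups.

None of this settles the case of rank two. Commutation is transitive on the noncentral elements of $\SL_2(\C)$, so this group contains neither $F_2\times F_2$ nor the pentagon group. Furthermore, the word, conjugacy and membership problems are all decidable in $3$-manifold groups \cite{AFW}. The goal of this paper is to show that the orbit problem in rank two is nevertheless undecidable.

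\subsection{Character varieties and the Hurwitz action.}

Let $S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures. Its mapping class group $\Mod_{g,n}$ is allowed to permute the punctures, and the subgroup fixing each puncture is the \emph{pure} mapping class group. Both act on the character variety
\[
\mathfrak{X}_{g,n}=\mathrm{Hom}(\pi_1(S_{g,n}),\SL_2(\C))/\!\!/\SL_2(\C).
\]
A simple loop is \emph{essential} if it is neither null-homotopic nor homotopic to a puncture. A representation \emph{kills} the loop if it sends it to the identity. As input to an algorithm, a representation is given by the images of a fixed set of generators.

A \emph{Hurwitz move} on a tuple of elements of a group is
\[
(\dots,a,b,\dots)\longmapsto(\dots,aba^{-1},a,\dots).
\]
These moves generate an action of the braid group. We call tuples in the same orbit \emph{Hurwitz equivalent} and write $\sim$. If a tuple lists the monodromies around some punctures of a surface, then Hurwitz moves are induced by mapping classes.

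\subsection{Main results.}

Throughout, $\cO$ is the ring of integers of an imaginary quadratic field, for instance $\Z[i]$.

\begin{thm}\label{thm:intro-orbit}
(Theorem \ref{thm:SL2}) There is an integer $n_0$ with the following property. For all $g\geq0$, $n\geq n_0$ and $\cO$, there is an irreducible representation $\rho_*:\pi_1(S_{g,n})\to\SL_2(\cO)$ such that no algorithm decides whether a given representation into $\SL_2(\cO)$ lies in the $\Mod_{g,n}$-orbit of $\rho_*$ in $\mathfrak{X}_{g,n}$. The same holds for the pure mapping class group, with the traces at the punctures fixed.
\end{thm}

In fact the $\Mod_{g,n}$-orbit meets a polynomially parametrized curve in a nonrecursive set of integer parameters. The invariant that separates the orbits is itself undecidable:

\begin{thm}
(Theorem \ref{thm:SL2}) For $g\geq0$ and $n\geq n_0$, no algorithm decides whether a given representation $\pi_1(S_{g,n})\to\SL_2(\cO)$ kills an essential simple loop.
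\end{thm}

All our representations factor through $\Z^2*\Z$, a group with decidable subgroup membership \cite{Mih}. So we also obtain:

\begin{thm}
(Theorem \ref{thm:Hurwitz}) Let $\Lambda$ be a finitely generated group containing $\Z^2*\Z$. Then Hurwitz equivalence to a certain fixed tuple in $\Lambda$ is undecidable, with or without simultaneous conjugation. This applies to the fundamental group of every cusped hyperbolic $3$-manifold of finite volume. It also applies to $B_4$, even for factorizations of the full twist.
\end{thm}

Here is the idea. Let $c,d$ generate $\Z^2$ and let $f$ be a free generator. The pairs $d^N(cf,f^{-1})d^{-N}$ all have product $c$, and we use $N$ as a counter. Braiding the pair around an entry $d$ changes $N$ by one. We insert two such pairs into a factorization of a long word. The word is designed so that its letters can cancel only in certain patterns, and the passage from one pattern to the next follows a prescribed finite graph. This ties the braiding to the steps of a machine.

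Several tools have earlier sources. Orevkov \cite{Or} described factorizations by deleting letters from a word. Conjugating part of a factorization is a standard operation on Lefschetz fibrations, see \cite{Au}. We study maps to a wedge by transversality, following Stallings \cite{St}. Our locks are in the spirit of the constraint logic of Hearn and Demaine \cite{HD}.

\section{Preliminaries of Hurwitz moves and counter systems}

\subsection{Marked words.}

We write concatenation of tuples as juxtaposition, and we conjugate tuples entrywise. If $\bb$ is a tuple with product $b$ and $\by$ is any tuple, then
\begin{equation}\label{eq:basic}
\bb\,\by\sim(b\by b^{-1})\,\bb,\qquad \bb\sim b\bb b^{-1}.
\end{equation}
For the first relation, move the entries of $\by$ to the left one at a time. For the second, note that moving the last entry of $\bb$ to the front conjugates it by $b$, and do this once for each entry.

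\begin{defn}
Let $w$ be a word in generators of a group $G$. A \emph{marking} of $w$ is a decomposition into subwords $w=w_0b_1w_1\cdots b_rw_r$ such that $w_0w_1\cdots w_r=1$ in $G$, together with a tuple $\bb_i$ with product $b_i$ for each $i$. The letters of the $b_i$ are \emph{deleted} and the other letters are \emph{kept}. The \emph{tuple of the marking} is the concatenation of
\[
(w_0\cdots w_{i-1})\,\bb_i\,(w_0\cdots w_{i-1})^{-1},\qquad i=1,\dots,r.
\]
Its product is $w$. Unless we say otherwise, $\bb_i$ is the one-entry tuple $(b_i)$.
\end{defn}

\begin{lem}\label{lem:slide}
Let $b,b'$ be disjoint subwords of $w$, with $b$ on the left. Consider two markings which agree except that the first deletes $b$, with tuple $\bb$, and keeps $b'$, while the second keeps $b$ and deletes $b'$, with tuple $\bb'$. Let $M$ be the product of the kept letters between $b$ and $b'$. Then $bM=Mb'$. If $\bb'\sim M^{-1}\bb M$, then the tuples of the two markings are Hurwitz equivalent. This condition always holds when $\bb$ and $\bb'$ have one entry.
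\end{lem}

\begin{proof}
Let $P$ and $Q$ be the products of the kept letters before $b$ and after $b'$. From $PMb'Q=1=PbMQ$ we get $bM=Mb'$. Hence the entries that come from the left of $b$ or the right of $b'$ are the same in both tuples. After conjugation by $P^{-1}$, the remaining entries have the forms
\[
\bb\,\by\qquad\text{and}\qquad(b\by b^{-1})\,(bM\bb'M^{-1}b^{-1}).
\]
Now apply \eqref{eq:basic}.
\end{proof}

\subsection{Counter systems.}

\begin{defn}
A \emph{counter system} is a finite graph in which each edge is an oriented \emph{$i$-increment} or an unoriented \emph{$i$-test}, with $i\in\{1,2\}$. A \emph{configuration} $(p;N_1,N_2)$ consists of a vertex and two integers. Crossing an $i$-increment adds $1$ to $N_i$ in the forward direction and subtracts $1$ in the backward direction. An $i$-test may be crossed only if $N_i=0$, and it leaves the counters unchanged. Two configurations are \emph{equivalent} if a sequence of crossings leads from one to the other.
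\end{defn}

Fix a recursively enumerable, nonrecursive set $K$ of nonnegative integers. The following lemma is a reversible form of Minsky's coding of registers by prime powers.

\begin{lem}\label{lem:counter}
There is a counter system with vertices $\bs,\bh$ having the following properties. If $t\in K$, then $(\bs;2^t,0)$ is equivalent to $(\bh;1,0)$. If $t\geq0$ and $t\notin K$, then $(\bs;2^t,0)$ is not equivalent to any configuration at $\bh$.
\end{lem}

\begin{proof}
By \cite[Chapters 11 and 14]{Min}, there is a deterministic register machine that halts from the register contents $(t,0,\dots,0)$ if and only if $t\in K$. Each state $p$ other than the halting state $\bh$ carries one instruction. It is either ``add $1$ to a register and go to $p'$'', or ``if a register is positive, subtract $1$ from it and go to $p'$; otherwise go to $p''$''. We may assume that the machine empties its registers before halting. Let $\bs$ be its initial state.

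Code the register contents by $2^{r_1}3^{r_2}5^{r_3}\cdots$. For the register with prime $\ell$, the first kind of instruction becomes $(p,\mu)\mapsto(p',\ell\mu)$. The second becomes
\[
(p,\ell\mu)\mapsto(p',\mu),\qquad(p,\ell\mu+r)\mapsto(p'',\ell\mu+r)\quad(0<r<\ell).
\]
Letting $\mu$ range over $\Z$, we get a function $\Phi$ defined on all pairs $(p,N)$ with $p\neq\bh$. It is given by finitely many rules
\[
(p,a\mu+r)\mapsto(p',b\mu+r'),\qquad a,b\geq1 .
\]
Since $\Phi$ is a function, the property of eventually reaching $\bh$ is invariant under the equivalence relation that $\Phi$ generates.

For each rule, join $p$ to $p'$ by a new path made of the following pieces, in order: a $2$-test; edges subtracting $r$ from $N_1$, ending at a vertex $q$; a $1$-test from $q$ to a vertex $q'$; a $2$-test; and edges adding $r'$ to $N_1$. Attach at $q$ a cycle of increments with total effect $(-a,b)$, and at $q'$ one with total effect $(1,-1)$.

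Without crossing a test, the counters at $q$ range over a coset of $\Z(-a,b)$, and those at $q'$ range over a coset of $\Z(1,-1)$. Each such coset has at most one point on each coordinate axis. So a walk that enters this part of the graph either leaves it at the same end with the same counters, or joins $(p;a\mu+r,0)$ to $(p';b\mu+r',0)$. The latter is possible for every $\mu$. Thus, at the states of the machine, the configurations equivalent to $(\bs;2^t,0)$ are exactly the $(p;N,0)$ with $(p,N)$ equivalent to $(\bs,2^t)$ under $\Phi$.
\end{proof}

\subsection{Tokens and slots.}

Take three \emph{tokens} $C_1,C_2,D$ and five \emph{slots} $1,\dots,5$. A \emph{placement} puts at least two of the tokens in distinct slots. The token $C_i$ may occupy only slot $i$ or slot $4$, and $D$ only slot $3$ or slot $5$. A placement is \emph{full} if all three tokens are placed. The \emph{home slots} of $C_1,C_2,D$ are $1,2,3$.

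\begin{defn}\label{def:token}
A \emph{token graph} is a subgraph $\Gamma$ of the edge graph of a cube $\{0,1\}^m$, $m>5$, with the following structure. The \emph{direction} of an edge is the coordinate that changes along it.

(1) Each vertex $\sigma$ has a placement, and a slot $j\leq5$ is occupied if and only if $\sigma_j=1$.

(2) Along an edge of direction $j\leq5$, one token enters or leaves slot $j$, while the other two are placed and do not move. Along the other edges the placement is constant.

(3) Some edges of direction greater than $5$ are designated \emph{$i$-tests}. On such an edge, $C_i$ is unplaced and $D$ is in slot $3$.

Configurations and their equivalence are defined as before. An $i$-test may be crossed only if $N_i=0$. When $D$ enters slot $5$ while $C_i$ is in slot $4$, the counter $N_i$ increases by $1$, and the reverse crossing decreases it by $1$. No other crossing changes a counter.
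\end{defn}

\begin{lem}\label{lem:token}
There is a token graph $\Gamma$ with vertices $\bs,\bh$ that satisfies the conclusions of Lemma \ref{lem:counter}. At $\bs$ and $\bh$ all tokens are at home, and $\bh$ is the only vertex whose $m$-th coordinate is $1$.
\end{lem}

\begin{proof}
Give each vertex of the counter system the home placement. Replace an $i$-increment by a path of eight edges:
\begin{gather*}
C_i\text{ leaves }i,\quad C_i\text{ enters }4,\quad D\text{ leaves }3,\quad D\text{ enters }5,\\
C_i\text{ leaves }4,\quad C_i\text{ enters }i,\quad D\text{ leaves }5,\quad D\text{ enters }3.
\end{gather*}
Its total effect is to add $1$ to $N_i$. Replace an $i$-test by a path of three edges: $C_i$ leaves $i$, an $i$-test, $C_i$ enters $i$. The resulting graph has no loops or multiple edges.

Now use five coordinates to record the occupied slots, and one further coordinate for each vertex, equal to $1$ at that vertex and $0$ at the others. Subdivide each edge $pp'$ as follows. First switch on the coordinate of $p'$, then make the change of placement if there is one, and then switch off the coordinate of $p$. If $pp'$ is an $i$-test, designate the first step an $i$-test. This embeds the subdivided graph in a cube. Finally, add a last coordinate and a pendant edge in that direction at the old halting vertex, and call its other end $\bh$.
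\end{proof}

We fix this $\Gamma$ for the rest of the paper.

\section{The action of braid groups on a marked word}

\subsection{Fundamental example: a locked bit.}\label{subsec:bit}

Consider the word
\[
x^{-1}\,y^{(0)}\,x^{(1)}\,y^{-1}\,x^{(0)}\,y^{(1)}
\]
in two free generators. The superscripts in parentheses only name the different occurrences of $x$ and $y$. Join $x^{-1}$ to an occurrence of $x$, and $y^{-1}$ to an occurrence of $y$, by chords. The chord to $x^{(\varepsilon)}$ crosses the chord to $y^{(1-\varepsilon)}$. So there are two noncrossing choices, and we cannot pass between them by moving one chord at a time.

We regard the $y$-chord as a bit and the $x$-chord as its lock. The bit can change only while the $x$-chord ends at some further occurrence of $x$ outside this word. Other chords can also read the bit. A chord from outside can end just before $y^{-1}$ only if the bit is $1$, and just before $y^{(1)}$ only if the bit is $0$.

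\subsection{The boundary word.}

For an edge $\eta$ of $\Gamma$, let $j(\eta)$ be its direction. For $l\neq j(\eta)$, let $\eta_l$ be the common $l$-th coordinate of its ends. For a vertex $\sigma$, let $\pi_\sigma$ be the full placement obtained by putting the unplaced token, if there is one, in its home slot. If $j(\eta)\leq5$, let $\pi_\eta$ be the placement at the end of $\eta$ where all three tokens are placed. Otherwise let $\pi_\eta=\pi_\sigma$ for either end $\sigma$.

Fix $g,\nu\geq0$. Let $A=\langle c,d\rangle\simeq\Z^2$, and let $G=A*F(\mathcal{L})$, where $F(\mathcal{L})$ is free on the set $\mathcal{L}$ of letters
\[
f_1,\ f_2,\ e;\qquad x_j,\ y_j\ \ (1\leq j\leq m);\qquad z_{\eta,l}\ \ (l\neq j(\eta));
\]
\[
\xi_1,\dots,\xi_\nu;\qquad\alpha_1,\beta_1,\dots,\alpha_g,\beta_g.
\]
The letters in the second row serve only to adjust the type of the surface.

For $i=1,2$, let $Z_i$ be the product of the letters $z_{\eta,i}$ over all $i$-tests $\eta$. Note that $\eta_i=0$ for these edges. Let $V_j^\varepsilon$ be the product of all the remaining letters $z_{\eta,j}$ with $\eta_j=\varepsilon$. The order in these products is arbitrary. Put
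\[
U_j^0=\begin{cases}
c\,f_jZ_jf_j^{-1}\,V_j^0 & j=1,2,\\
d\,V_j^0 & j=3,5,\\
c\,V_j^0 & j=4,\\
V_j^0 & j>5,
\end{cases}
\qquad
U_j^1=\begin{cases}
V_j^1 & j<m,\\
e\,V_j^1 & j=m.
\end{cases}
\]
For $j\leq5$, the first letter of $U_j^0$ is the \emph{letter of slot $j$}. Define
\begin{align*}
W_j&=x_j^{-1}\,y_j^{(0)}\,x_j^{(1)}\,U_j^1\,y_j^{-1}\,x_j^{(0)}\,U_j^0\,y_j^{(1)},\\
W&=W_1\cdots W_5\,c^{-1}d^{-1}\,W_6\cdots W_m.
\end{align*}
Given a full placement $\pi$ and a position in $W$, the \emph{$\pi$-offset} of that position is the product of the letters $c^{\pm1},d^{\pm1}$ before it, omitting the letters of the slots occupied by $\pi$. At the end of $W$ the offset is trivial.

Let $\eta$ be an edge of direction $j$. For $l\neq j$, let $a_l\in A$ be the $\pi_\eta$-offset of the letter $z_{\eta,l}$ in $W$, and let $a_j$ be that of $x_j^{-1}$. Write these elements as words in $c^{\pm1},d^{\pm1}$, and abbreviate
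\[
\tilde z_l=a_lz_{\eta,l}a_l^{-1},\qquad\tilde x_j=a_jx_ja_j^{-1}.
\]
Set
\[
R_\eta=(\tilde z_m^{-1}\cdots\tilde z_{j+1}^{-1})\,(\tilde z_1\cdots\tilde z_{j-1})\;\tilde x_j\;(\tilde z_{j-1}^{-1}\cdots\tilde z_1^{-1})\,(\tilde z_{j+1}\cdots\tilde z_m).
\]
Thus the pairs $z_{\eta,l}^{\pm1}$ are nested around $x_j$. From the outside in, their indices are
\begin{equation}\label{eq:order}
l=m,\ m-1,\ \dots,\ j+1,\ 1,\ 2,\ \dots,\ j-1.
\end{equation}
Finally, with the edges of $\Gamma$ in any order, let
\[
w=W\,e^{-1}\,\Bigl(\prod_\eta R_\eta\Bigr)\,\xi_1\cdots\xi_\nu .
\]
We regard $w$ as an unreduced word. Each of $x_j^{-1}$, $y_j^{-1}$, $z_{\eta,l}^{-1}$ occurs in it exactly once. The letter $z_{\eta,l}$ occurs twice, once in $U_l^{\eta_l}$ and once in $R_\eta$.

\begin{defn}
Let $\sigma$ be a vertex of $\Gamma$, let $\pi$ be a full placement extending the placement of $\sigma$, and let $v\in\Z^2$. The marking $\mathcal{M}(\sigma,\pi,v)$ of $w$ deletes the following letters:

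(1) all positive occurrences of $x_j$ and $y_j$ except $x_j^{(\sigma_j)}$ and $y_j^{(\sigma_j)}$;

(2) the occurrences of the $z_{\eta,l}$ in $W$, and the letters $e,e^{-1},\xi_1,\dots,\xi_\nu$;

(3) the letters of the three slots occupied by $\pi$. The letter $c$ of the slot containing $C_i$ carries the tuple $d^{v_i}(cf_i,f_i^{-1})d^{-v_i}$.
\end{defn}

This is a marking. Indeed, the kept part of each $R_\eta$ is trivial. If $j\leq5$ and slot $j$ is not occupied by $\pi$, then $\sigma_j=0$ and the kept part of $W_j$ equals the letter of slot $j$. In all other cases the kept part of $W_j$ is trivial. One $c$ and one $d$ remain, and they cancel against $c^{-1}d^{-1}$.

Put $\delta_i(\pi)=1$ if $\pi$ has $C_i$ in slot $4$ and $D$ in slot $5$, and $\delta_i(\pi)=0$ otherwise. For a configuration of $\Gamma$, let
\[
\bT(\sigma;N_1,N_2)=\text{the tuple of }\mathcal{M}(\sigma,\pi_\sigma,v),\qquad v_i=N_i-\delta_i(\pi_\sigma).
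\]

\subsection{Factorizations of machine steps as Hurwitz moves.}

\begin{prop}\label{prop:forward}
Equivalent configurations of $\Gamma$ have Hurwitz equivalent tuples.
\end{prop}

\begin{proof}
It suffices to treat the crossing of one edge $\eta$, of direction $j$, from $\sigma$ to $\sigma'$. By symmetry we may assume that, if $j\leq5$, a token enters slot $j$. Then $\pi_\eta=\pi_{\sigma'}$, and $\pi_\eta$ extends the placement of $\sigma$.

\emph{Step 1: moving the token.} If $\pi_\eta\neq\pi_\sigma$, the two placements differ in the position of one token. We pass from $\mathcal{M}(\sigma,\pi_\sigma,v)$ to a marking $\mathcal{M}(\sigma,\pi_\eta,v')$ by Lemma \ref{lem:slide}.

If $D$ moves from slot $3$ to slot $5$, we can take $v'=v$. Then $v_i+\delta_i$ increases by $1$ when $C_i$ is in slot $4$, and is unchanged otherwise.

Suppose $C_i$ moves from slot $i$ to slot $4$. The element $M$ of the lemma commutes with $c$, so it lies in $A$. The only letter $d$ between the two slots is that of slot $3$, and it is kept exactly when $D$ is in slot $5$. Hence $M=c^rd^{\delta_i(\pi_\eta)}$ for some $r$. The pair attached to $C_i$ has product $c$, so by \eqref{eq:basic} conjugating it by $c$ does not change its Hurwitz class. We can therefore take $v'_i=v_i-\delta_i(\pi_\eta)$ and leave the other coordinate alone.

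In all cases the numbers $v'_i+\delta_i(\pi_\eta)$ are the counters after the crossing. It remains to pass from $\mathcal{M}(\sigma,\pi_\eta,v')$ to $\mathcal{M}(\sigma',\pi_\eta,v')$.

\emph{Step 2: preparing a test.} Suppose $\eta$ is an $i$-test. Then $\pi_\eta$ has $C_i$ in slot $i$, and $v_i'=N_i=0$. Let $\mathbf{z}$ be the tuple of letters of $Z_i$. Up to a common conjugation, the subword $cf_iZ_if_i^{-1}$ contributes
\[
(cf_i,\,f_i^{-1})\,(f_i\mathbf{z}f_i^{-1})\ \sim\ (cf_i)\,\mathbf{z}\,(f_i^{-1}).
\]
The right side is the contribution of the marking that deletes $cf_i$, each letter of $Z_i$, and $f_i^{-1}$. We switch to this marking. If $\eta$ is not a test, we skip this step.

\emph{Step 3: opening the lock.} To \emph{activate} $l\neq j$ is to keep the occurrence of $z_{\eta,l}$ in $W$ and delete the positive one in $R_\eta$. Activate the indices one at a time in the order \eqref{eq:order}. We check that each stage is a marking.

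The newly kept letter lies in $U_l^{\sigma_l}$, so it is enclosed by neither of the kept pairs $x_l^{\pm1}$, $y_l^{\pm1}$. By Step 2, it is not enclosed by a kept pair $f_i^{\pm1}$ either. By the choice of offsets, the kept part of $W$ is therefore the product of the active $\tilde z_l$ in increasing order of $l$. In $R_\eta$ the inactive pairs are the innermost ones, and they cancel. What remains is the product of the active $\tilde z_l^{-1}$ in decreasing order of $l$. So the whole kept word is trivial.

Next keep the occurrence of $x_j$ in $R_\eta$ instead of $x_j^{(\sigma_j)}$. The kept part of $U_j^0$ is trivial, because $\pi_\eta$ occupies slot $j$ if $j\leq5$. So the kept part of $W_j$ is $x_j^{-1}$, whichever of $y_j^{(0)},y_j^{(1)}$ we keep. The kept part of $W$ is now
\[
\tilde z_1\cdots\tilde z_{j-1}\,\tilde x_j^{-1}\,\tilde z_{j+1}\cdots\tilde z_m,
\]
and that of $R_\eta$ is its inverse. Thus we may keep $y_j^{(\sigma_j')}$ instead of $y_j^{(\sigma_j)}$.

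By Lemma \ref{lem:slide}, each of these changes preserves the Hurwitz class. The marking we have reached is also obtained from $\mathcal{M}(\sigma',\pi_\eta,v')$ by Step 2, the activations, and the move of $x_j$. This completes the proof.
\end{proof}

\begin{lem}\label{lem:halt}
The tuple $\bT(\bh;1,0)$ is Hurwitz equivalent to a tuple with consecutive entries $e,e^{-1}$.
\end{lem}

\begin{proof}
The $m$-th coordinate of $\bh$ is $1$. So the product of the kept letters before $e$ is trivial, and so is the product of those before $e^{-1}$. Hence $e$ and $e^{-1}$ are entries of the tuple. Hurwitz moves carry $e$ to the right, unchanged, until it is next to $e^{-1}$.
\end{proof}

\section{The geometry of chords}

Write $\bT_N=\bT(\bs;N,0)$ and $\bT_*=\bT(\bh;1,0)$. These tuples have the same length $k=k_0+\nu$, where $k_0$ depends only on $\Gamma$. Let $\Sigma$ be a compact oriented surface of genus $g$ with an \emph{outer boundary} and $k$ further boundary components, called \emph{holes}. Its interior is $S_{g,k+1}$. With a base point on the outer boundary, $\pi_1(\Sigma)$ is free on $k$ standard loops around the holes and $2g$ standard handle loops. Define
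\[
\rho_N,\ \rho_*:\pi_1(\Sigma)\to G
\]
by sending the former to the entries of $\bT_N$ or $\bT_*$, and the latter to $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$. The outer boundary is sent to $\hat w=w\prod_i[\alpha_i,\beta_i]$.

In this section we show that every homotopy of a map inducing $\rho_N$ follows the token graph.

\subsection{Transverse maps.}

Let $X$ be the wedge of a torus with fundamental group $A$ and one circle for each letter of $\mathcal{L}$. Mark the midpoint of each of these circles. Label each hole by the word of which its entry in $\bT_N$ is a conjugate. The labels are
\[
cf_1,\quad cf_2,\quad d,\quad f_1^{-1},\quad f_2^{-1},\quad e,\quad e^{-1},
\]
once each, together with positive letters $x_j,y_j,z_{\eta,l},\xi_i$. We identify the first three holes with the tokens $C_1,C_2,D$.

We consider maps $\varphi:\Sigma\to X$ with a fixed restriction to $\partial\Sigma$, which reads $\hat w$ along the outer boundary and the labels around the holes. If $\varphi$ is transverse to the midpoints, their preimages form a system of disjoint arcs and circles labelled by $\mathcal{L}$. Give an occurrence of a letter on the outer boundary the sign of its exponent, and an occurrence on a hole the opposite sign. By coorientation, each arc joins two occurrences of opposite signs.

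There is exactly one arc for each $\alpha_i$ and each $\beta_i$. Their endpoints are arranged as in $\prod_i[\alpha_i,\beta_i]$, so cutting $\Sigma$ along these $2g$ arcs leaves a disc with $k$ holes. All other arcs and all circles lie in this disc. In particular, two of these other arcs with endpoints on the outer boundary cannot have interleaved endpoints.

Let $\ell$ be one of the letters $x_j,y_j,z_{\eta,l}$. Its occurrences on holes have negative sign. So the arc from the letter $\ell^{-1}$ of $w$ ends at a letter $\ell$ of $w$. We call this arc the \emph{$\ell$-chord}.

\begin{defn}
The \emph{state} $\sigma(\varphi)\in\{0,1\}^m$ has $\sigma_j=\varepsilon$ if the $y_j$-chord ends at $y_j^{(\varepsilon)}$. If $j\leq5$ and $\sigma_j=1$, then \emph{cap $j$} is the disc with holes that this chord cuts off along the subword $x_j^{(0)}U_j^0$.
\end{defn}

Different caps are disjoint.

\begin{lem}\label{lem:caps}
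Each of the caps $1,2,4$ that is present contains exactly one of $C_1,C_2$ and does not contain $D$. Each of the caps $3,5$ that is present contains $D$ and neither of $C_1,C_2$. A circle encloses no token.
\end{lem}

\begin{proof}
The exponent sums of $c$ and $d$ are homomorphisms $G\to\Z$. Their values on the boundary of a disc with holes are the sums of their values on the holes inside. Chords and circles are mapped to points. The only holes with nonzero values are $C_1$ and $C_2$, with values $(1,0)$, and $D$, with values $(0,1)$.
\end{proof}

\subsection{Reading the counters.}

Let $X\to\mathbb{R}/\Z$ be the map which induces the exponent sum of $d$ and sends the loop $c$ and the circles of $\mathcal{L}$ to $0$. Let $\theta$ be its composition with $\varphi$. It vanishes on all arcs and on all holes other than $D$. Fill in every hole that is not a token to get a surface $\Sigma'$, and extend $\theta$ by $0$.

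Suppose $D$ lies in a cap. The first homology of the complement of that cap in $\Sigma'$ is generated by $C_1$, $C_2$ and $2g$ loops, each formed by an $\alpha_i$-arc or a $\beta_i$-arc and a segment of $\prod_i[\alpha_i,\beta_i]$. The map $\theta$ vanishes on all of these. So on this complement $\theta$ has a real lift which is $0$ at the base point. Let $u_i\in\Z$ be its value on $C_i$.

Suppose $C_i$ lies in a cap. On that cap $\theta$ has a real lift which is $0$ on the chord and on the boundary segment that the chord cuts off. Let $v_i\in\Z$ be its value on $C_i$.

If all three tokens lie in caps, according to a full placement $\pi$, then
\begin{equation}\label{eq:uv}
u_i=v_i+\delta_i(\pi).
\end{equation}
To see this, walk from the base point along the outer boundary to the cap of $C_i$, bypassing the cap of $D$ along its chord if necessary. We cross one letter $d$ if $C_i$ is in cap $4$ and $D$ is in cap $5$, and none otherwise.

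The numbers $u_i$ and $v_i$ are the variations of $\theta$ along paths with endpoints on $\partial\Sigma'$. They therefore depend only on the homotopy class of $\varphi$ relative to $\partial\Sigma$ and on the isotopy class in $\Sigma'$ of the one chord used in their definition.

We now choose a transverse map $\varphi_N$ inducing $\rho_N$. For each letter deleted in the marking that defines $\bT_N$, take a half-disc along the corresponding boundary segment, containing the corresponding holes. Send its semicircle to the wedge point, and map the half-disc so as to realize the tuple attached to the letter. For the two pairs, the connecting paths to the holes are sent to $d^N$ and to $1$, respectively. The kept word is trivial, so the map extends over the rest of $\Sigma$, with the handle loops sent to the $\alpha_i,\beta_i$. No arc meets a semicircle, so the chords end at kept letters. Thus $\varphi_N$ has state $\bs$, each token lies in its home cap, and $(u_1,u_2)=(v_1,v_2)=(N,0)$.

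\subsection{Homotopies follow the token graph.}

\begin{prop}\label{prop:backward}
Let $\varphi$ be a transverse map homotopic to $\varphi_N$ relative to $\partial\Sigma$. Then $\sigma(\varphi)$ is a vertex of $\Gamma$, and $(\bs;N,0)$ is equivalent to a configuration at this vertex.
\end{prop}

\begin{proof}
Make the homotopy $\Sigma\times[0,1]\to X$ transverse to the midpoints. Their preimage is a cooriented surface. After a small perturbation, time is a Morse function on this surface, with distinct critical values and with all critical points in the interior. Between critical times the arcs and circles move by isotopy. At a critical time, a circle appears or disappears, or an oriented saddle move takes place among the curves of a single label.

We prove the following by induction over the critical times:
\begin{itemize}
\item the state $\sigma$ is a vertex of $\Gamma$;
\item a token that $\sigma$ places in slot $j$ lies in cap $j$;
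\item $(\sigma;N_1,N_2)$ is equivalent to $(\bs;N,0)$, where $N_i=u_i$ if $\sigma$ places $D$, and $N_i=v_i$ otherwise.
\end{itemize}
These hold for $\varphi_N$.

Consider first a critical time at which the state does not change. A saddle between two different arcs exchanges their endpoints. So a $y_j$-chord can be affected only by absorbing or splitting off a circle. By Lemma \ref{lem:caps}, that circle is null-homotopic in $\Sigma'$. The chord thus keeps its homotopy class relative to its endpoints in $\Sigma'$, and hence its isotopy class \cite{Ep}. So the tokens in each cap and the counters are unchanged.

Now suppose the state changes. Only one label is involved, so a single coordinate $\sigma_j$ changes, and all chords except the $y_j$-chord keep their endpoints. The $x_j$-chord is compatible with both positions of the $y_j$-chord. By subsection \ref{subsec:bit}, it does not end in $W_j$. So it ends in $R_\eta$ for some edge $\eta$ of direction $j$.

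Let $l\neq j$. The end of the $x_j$-chord lies between the letters $z_{\eta,l}^{\pm1}$ of $R_\eta$, so these two letters are not joined. Hence the $z_{\eta,l}$-chord runs from $R_\eta$ to $U_l^{\eta_l}$. This subword lies between $y_l^{-1}$ and $y_l^{(1-\eta_l)}$, which forces $\sigma_l=\eta_l$. We conclude that the state crosses the edge $\eta$ of $\Gamma$. It remains to check the tokens and the counters.

Case 1: $j>5$. The caps do not change, so neither do the counters. If $\eta$ is an $i$-test, we must show that $N_i=0$. The $z_{\eta,i}$-chord ends in $Z_i$, so the letters $f_i$ and $f_i^{-1}$ of $w$ are not joined. The arc from the letter $f_i$ of $w$ must then end at the only other occurrence of negative sign, which is on the hole $C_i$. The token $D$ is in cap $3$, and this arc lies outside that cap. The map $\theta$ vanishes along the arc, and no letter $d$ precedes $f_i$ in $w$. Therefore $N_i=u_i=0$.

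Case 2: $j\leq5$. The two tokens that do not move lie in two other caps, which do not change. If a token enters slot $j$, the new cap $j$ contains a token by Lemma \ref{lem:caps}. As caps are disjoint, this must be the third token. If the moving token is $C_1$ or $C_2$, then the cap of $D$ is unchanged, and so are $u_1,u_2$. If the moving token is $D$, then $v_1,v_2$ are unchanged. By \eqref{eq:uv}, $N_i$ then increases by $1$ if $D$ enters slot $5$ while $C_i$ is in slot $4$, decreases by $1$ in the reverse crossing, and otherwise stays the same. This is the rule of Definition \ref{def:token}.
\end{proof}

\begin{thm}\label{thm:core}
Let $t\geq0$ and $N=2^t$. The following are equivalent:

(1) $t\in K$;

(2) $\bT_N\sim\bT_*$;

(3) $\rho_N$ kills an essential simple loop.

\noindent Moreover, $\rho_*$ kills an essential simple loop.
\end{thm}

\begin{proof}
Lemma \ref{lem:token} and Proposition \ref{prop:forward} show that (1) implies (2). By Lemma \ref{lem:halt}, $\rho_*$ kills a simple loop enclosing exactly two holes. This loop is essential. Since Hurwitz moves are induced by homeomorphisms, (2) implies (3).

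Suppose $\rho_N$ kills an essential simple loop $\gamma$. Then $\varphi_N$ is homotopic relative to $\partial\Sigma$ to a transverse map $\varphi$ that sends $\gamma$ to the wedge point. The loop $\gamma$ misses all the arcs of $\varphi$. So it lies in the disc obtained by cutting along the $\alpha_i$-arcs and $\beta_i$-arcs. There it encloses a nonempty set of holes, whose labels sum to zero in the abelianization of $G$.

The exponent sums of $c$ and $d$ exclude the three tokens from this set. The exponent sums of $f_1,f_2$ then exclude the holes labelled $f_i^{-1}$. The holes labelled $x_j,y_j,z_{\eta,l},\xi_i$ are excluded because these letters appear on holes only with positive exponent. So $\gamma$ encloses exactly the holes labelled $e$ and $e^{-1}$.

No arc crosses $\gamma$, so these two holes are joined by an arc. Hence the letters $e$ and $e^{-1}$ of $w$ are joined by an arc as well. The first lies between $y_m^{(0)}$ and $y_m^{-1}$, and the second lies outside $W_m$. So $\sigma_m(\varphi)=1$. By Proposition \ref{prop:backward}, $\sigma(\varphi)$ is a vertex of $\Gamma$, hence equals $\bh$, and $(\bs;N,0)$ is equivalent to a configuration at $\bh$. Lemma \ref{lem:token} gives $t\in K$.
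\end{proof}

\section{Applications to orbit problems}

The kernel of the retraction $A*\langle\zeta\rangle\to\langle\zeta\rangle\simeq\Z$ is the free product of the groups $\zeta^rA\zeta^{-r}$, $r\in\Z$. So we can embed $G$ in $\Z^2*\Z$ by fixing $A$ and sending the letters of $\mathcal{L}$ to the elements $\zeta^rc\zeta^{-r}$ with distinct $r\geq1$. Put $n_0=k_0+1$. As $g$ and $\nu$ vary, the interior of $\Sigma$ runs through all $S_{g,n}$ with $n\geq n_0$.

\subsection{Character varieties.}

Write $\cO=\Z+\Z\omega$, and let
\[
c\mapsto\begin{pmatrix}1&3\\0&1\end{pmatrix},\qquad
d\mapsto\begin{pmatrix}1&3\omega\\0&1\end{pmatrix},\qquad
\zeta\mapsto\begin{pmatrix}1&0\\3&1\end{pmatrix}.
\]
Nonzero elements of $\cO$ have absolute value at least $1$. So on the Riemann sphere, each nontrivial element of $A$ maps $\{|z|<1\}$ into $\{|z|>2\}$, and each nontrivial power of $\zeta$ maps $\{|z|>1\}$ into $\{|z|<1/2\}$. By the ping-pong lemma, this embeds $\Z^2*\Z$ in $\SL_2(\cO)$. We now view $\rho_N$ and $\rho_*$ as representations into $\SL_2(\cO)$. Their images contain a conjugate of the free group $\langle c,f_1\rangle$, so they are irreducible.

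\begin{thm}\label{thm:SL2}
Let $g\geq0$ and $n\geq n_0$. There is a morphism $\mathbb{A}^1\to\mathfrak{X}_{g,n}$, with constant traces at the punctures, that sends each integer $N$ to $[\rho_N]$. The set
\[
\{N\in\Z\mid[\rho_N]\in\Mod_{g,n}\cdot[\rho_*]\}
\]
is not recursive. Each of the following is undecidable for representations $\rho:\pi_1(S_{g,n})\to\SL_2(\cO)$:

(1) whether $[\rho]$ lies in the $\Mod_{g,n}$-orbit of $[\rho_*]$;

(2) whether $[\rho]$ lies in the orbit of $[\rho_*]$ under the pure mapping class group, given that $\rho$ and $\rho_*$ have the same trace at each puncture;

(3) whether $\rho$ kills an essential simple loop.
\end{thm}

\begin{proof}
The tuple $\bT_N$ depends on $N$ only through the pair $d^N(cf_1,f_1^{-1})d^{-N}$, and the entries of the matrix $d^N$ are polynomials in $N$. Letting $N$ be a complex variable changes neither the traces of this pair nor its product. This gives the morphism.

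Let $N=2^t$. If $t\in K$, then $[\rho_N]$ is in the orbit of $[\rho_*]$ by Theorem \ref{thm:core}. Conversely, suppose it is in the orbit. Irreducible representations with the same character are conjugate. So the kernels of $\rho_N$ and $\rho_*$ differ by a mapping class, and $\rho_N$ kills an essential simple loop. By Theorem \ref{thm:core}, $t\in K$. As $K$ is not recursive, this proves the claim about the displayed set, together with (1) and (3).

For (2), fix representatives $h_1,\dots,h_r$ for the finitely many cosets of the pure mapping class group. Then $[\rho]$ is in the full orbit if and only if some $h_i\cdot[\rho]$ is in the pure orbit. We can compute these translates and discard those with the wrong traces at the punctures. So an algorithm for (2) would give one for (1).
\end{proof}

\subsection{The Hurwitz problem.}

In this subsection we take $g=\nu=0$.

\begin{thm}\label{thm:Hurwitz}
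Let $\Lambda$ be a finitely generated group containing $\Z^2*\Z$. No algorithm decides whether a tuple in $\Lambda^{k_0}$ is Hurwitz equivalent to $\bT_*$. No algorithm decides whether it is Hurwitz equivalent to a conjugate of $\bT_*$.

The hypothesis holds for the fundamental group of every cusped hyperbolic $3$-manifold of finite volume, and for $B_4$. In $B_4$, both problems are also undecidable for factorizations of the full twist $\Delta^2$, with one of the two factorizations fixed.
\end{thm}

\begin{proof}
Let $N=2^t$. If $t\in K$, then $\bT_N\sim\bT_*$. If $\bT_N$ is equivalent to a conjugate of $\bT_*$ in $\Lambda$, then $\rho_N$ kills an essential simple loop, because $\rho_*$ does. So $t\in K$ by Theorem \ref{thm:core}. This proves the first two statements.

Consider a cusped hyperbolic $3$-manifold of finite volume. After passing to the orientation cover and conjugating, its fundamental group contains a rank two lattice of translations fixing $\infty$ and a parabolic element fixing $0$. Replace the lattice by a large multiple and the parabolic by a large power. The ping-pong argument above then gives a copy of $\Z^2*\Z$.

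The group $B_4$ contains the right-angled Artin group of the path with four vertices, by Droms, Lewin and Servatius \cite{DLS}; see also \cite{GN}. The first, second and fourth vertices generate $\Z^2*\Z$.

Finally, append the entry $w^{-1}\Delta^2$ to $\bT_N$ and to $\bT_*$. The resulting factorizations of $\Delta^2$ are Hurwitz equivalent if $t\in K$. The group $G$ has trivial centre, so it embeds in $B_4/\langle\Delta^2\rangle$. In this quotient the two factorizations list the monodromies of $\rho_N$ and $\rho_*$ around all the punctures of $S_{0,n_0}$. If they are equivalent up to conjugation, then $\rho_N$ kills an essential simple loop, and again $t\in K$.
\end{proof}

We end with the limits of the method. The integer $n_0$ comes from a machine with an undecidable halting problem, and we have not tried to make it small. The counters need a copy of $\Z^2$, so the argument says nothing about $\SL_2(\Z)$. The locks need punctures, so we leave the following open.

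\begin{question}
Is the mapping class group orbit problem decidable for representations of a closed surface group into $\SL_2(\overline{\mathbb{Q}})$?
\end{question}

\end{document}
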